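\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\def\ot{\otimes}
\def\ep{\varepsilon}
\def\gr{\operatorname{gr}}
\def\ad{\operatorname{ad}}
\def\Ad{\operatorname{Ad}}
\def\Alg{\operatorname{Alg}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\id{\operatorname{id}}
\def\D{\mathcal D}
\def\bP{\mathbf P}
\def\bM{\mathbf M}
\def\bL{\mathbf L}
\def\bS{\mathbf S}
\def\bT{\mathbf T}
\def\bB{\mathbf B}
\def\fp{\mathfrak p}
\def\fd{\mathfrak d}
\def\ft{\mathfrak t}
\def\tg{\tilde g}

\title{Copointed Hopf algebras up to cocycle deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

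\begin{abstract}
We determine, up to a finite ambiguity and under a mild condition on the
linking, which duals of the pointed Hopf algebras of Andruskiewitsch and
Schneider are cocycle deformations of each other. The classes correspond to
double cosets in a semisimple algebraic group. In particular, the weakened
form of Kaplansky's tenth conjecture is false in odd dimension. For a diagram
without linking the number of classes is finite precisely when a certain
reductive subgroup is spherical. The proof integrates the dressing action on a
Poisson group to Drinfeld twists.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}\label{s0}

Andruskiewitsch and Schneider \cite{AS} classified a large class of finite
dimensional pointed Hopf algebras in characteristic zero. These Hopf algebras
$u(\D,\lambda,\mu)$ depend on a datum $\D$ of finite Cartan type, on linking
parameters $\lambda$ and on root vector parameters $\mu$. By a theorem of
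Grunenfelder and Mastnak \cite{GM} and of Masuoka \cite{Ma1}, the monoidal
category of comodules of $u(\D,\lambda,\mu)$ depends on $\D$ only. This paper
treats the corresponding question for the category of modules. Equivalently,
we ask which of the copointed Hopf algebras $u(\D,\lambda,\mu)^*$ are
quasi-isomorphic, that is, cocycle deformations of each other.

The question comes from Kaplansky's tenth conjecture. When infinite families of
Hopf algebras of the same dimension had been found \cite{AS1,BDG,Ge}, Masuoka
\cite{Ma} suggested that each dimension should still contain only finitely
many quasi-isomorphism classes. Etingof and Gelaki \cite{EG} gave
counterexamples of dimension $32$, built from supergroups. The conjecture was
retained for odd dimensions, and the theorem above was offered as evidence for
it; see \cite{Di} and the introduction of \cite{GM}. We show that it fails in
every dimension $\ell^3r$, where $\ell$ is an odd prime and $r>1$. Our main
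theorem says where in this class it fails, and by how many parameters.

Let $\Phi$ be the root system of $\D$. Every root $\alpha$ comes with a group
element $g_\alpha$, a character $\chi_\alpha$ and an integer $N_\alpha$. Put
\begin{equation}\label{roots}
\Phi_M=\{\alpha\in\Phi\mid\chi_\alpha^{N_\alpha}=\ep\},\qquad
\Phi_L=\{\alpha\in\Phi_M\mid g_\alpha^{N_\alpha}=1\}.
\end{equation}
Let $\bM$ be the adjoint semisimple group with root system $\Phi_M$, and $\bL$
its connected reductive subgroup of maximal rank with root system $\Phi_L$.
The linking determines a further subgroup $\bS$, which is a Borel subgroup if
$\lambda=0$. We prove that the quasi-isomorphism classes of the Hopf algebras
$u(\D,\lambda,\mu)^*$ are in finite-to-finite correspondence with the
$\bL$-orbits that meet an open Borel orbit in $\bM/\bS$. For $\lambda=0$ their
number is therefore finite if and only if $\bL$ is spherical in $\bM$. The
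theorem also produces many equivalences. For instance, there are infinitely
many non-isomorphic pointed Hopf algebras which have both the same module
category and the same comodule category.

We view liftings as finite subgroups of a Poisson group, in the manner of the
quantum subgroups of \cite{Mu,AG}. The derivations that we use are those of
the quantum coadjoint action of De Concini, Kac and Procesi \cite{DKP}; see
\cite{AAY} for Poisson structures attached to other Nichols algebras.
Derivations that are coderivations up to a twist were studied by Davydov
\cite{Da}, and algebraic groups of symmetries of finite tensor categories occur
in \cite{BN,DEN,Ne}. The idea of bounding a quasi-isomorphism class by a
second cohomology group is due to Etingof and Gelaki \cite{EG}. When $\Phi_L$
is empty, which is enough for the counterexamples, that idea is all one needs.
In general the cohomology does not vanish. Our main step is to show that its
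relevant part is accounted for exactly by the dressing action.

Two limitations should be stated. We do not determine the finite ambiguity. We
also exclude the cyclic linkings that exist only at special roots of unity
\cite{Di1}. The latter is no restriction for connected or for simply laced
diagrams.

Section \ref{s1} collects what is needed about twists, data of Cartan type and
Poisson groups. In Section \ref{s2} we construct the Poisson group and
determine the directions in which a lifting changes only by a twist (Theorem
\ref{directions}). In Section \ref{s3} this is integrated to the
classification (Theorem \ref{main}), and the conjecture is disproved
(Corollary \ref{kaplansky}). Section \ref{s4} deals with the number of
classes, and Section \ref{s5} contains examples. Example \ref{plane} is the
simplest case and can be read first.

\section{Twists, Nichols algebras and Poisson groups}\label{s1}

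The field $k$ is algebraically closed of characteristic zero. We write
$\Delta(a)=a_1\ot a_2$.

\subsection{Twists}
A twist for a finite dimensional Hopf algebra $H$ is an invertible element
$J\in H\ot H$ with
$$(J\ot1)(\Delta\ot1)(J)=(1\ot J)(1\ot\Delta)(J).$$
The algebra $H$ with the comultiplication $J\Delta J^{-1}$ is a Hopf algebra
$H^J$. Up to a scalar, a twist is the same as a multiplicative $2$-cocycle on
$H^*$. We call $H$ and $H'$ twist equivalent if $H'\cong H^J$ for some $J$.
Thus $H$ and $H'$ are twist equivalent if and only if their duals are
quasi-isomorphic. By \cite[Corollary 5.9]{Sch} this holds if and only if their
module categories are monoidally equivalent.

The cobar complex $(H^{\ot n},d)$ of the coalgebra $H$ computes
$\Ext_{H^*}(k,k)$. In low degrees
$$du=u\ot1+1\ot u-\Delta u,\qquad
d\zeta=1\ot\zeta-(\Delta\ot1)\zeta+(1\ot\Delta)\zeta-\zeta\ot1.$$
The first map is injective, since $H$ has no nonzero primitive elements. Over
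$k[t]/(t^2)$ the element $1-t\zeta$ is a twist if and only if $d\zeta=0$.

\subsection{Data of finite Cartan type}
Let $\D=(G,(g_i),(\chi_i),(a_{ij}))_{1\le i,j\le\theta}$ be a datum of finite
Cartan type for a finite abelian group $G$. So the scalars
$q_{ij}=\chi_j(g_i)$ satisfy $q_{ii}\ne1$ and $q_{ij}q_{ji}=q_{ii}^{a_{ij}}$.
\textsl{We always assume that the order $N_i$ of $q_{ii}$ is odd, that it is
prime to $3$ on components of type $G_2$, and that $N_i>3$ unless $i$ is an
isolated vertex.} This is automatic if $|G|$ is prime to $6$. The order $N_i$
is constant on each component of the Dynkin diagram, so $N_\alpha$ is defined
for every root $\alpha$. We write $i\sim j$ if $i$ and $j$ lie in the same
component.

Let $V$ be the crossed $kG$-module with basis $x_i\in V_{g_i}^{\chi_i}$. Its
tensor algebra is graded by the root lattice, with $\deg x_i=\alpha_i$. For
$\alpha=\sum n_i\alpha_i$ put $g_\alpha=\prod g_i^{n_i}$ and
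$\chi_\alpha=\prod\chi_i^{n_i}$. If $a$ has degree $\alpha$, we also write
$g_a$ and $\chi_a$. Let $R$ be the quotient of the tensor algebra by the
relations $\ad_c(x_i)^{1-a_{ij}}(x_j)=0$ for all $i\ne j$.

A linking $\lambda$ is a family of scalars $\lambda_{ij}$, for $i<j$ and
$i\not\sim j$, such that $\lambda_{ij}=0$ if $g_ig_j=1$ or
$\chi_i\chi_j\ne\ep$. If $\lambda_{ij}\ne0$, then $i$ and $j$ are said to be
linked, and $q_{ii}q_{jj}=1$. The Hopf algebra $U(\D,\lambda)$ is generated by
$G$ and the $x_i$, where $\Delta x_i=x_i\ot1+g_i\ot x_i$. Its relations are
$gx_i=\chi_i(g)x_ig$, the relations of $R$ for $i\sim j$, and
$$x_ix_j-q_{ij}x_jx_i=\lambda_{ij}(1-g_ig_j)\qquad(i<j,\ i\not\sim j).$$
Let $x_\alpha$, $\alpha\in\Phi^+$, be the root vectors, and put
$z_\alpha=x_\alpha^{N_\alpha}$.

\begin{Theorem}\cite[Theorems 2.6, 3.3 and 5.1]{AS}\label{AS}
\begin{enumerate}
\item The ordered monomials in the $x_\alpha$ form a basis of $R$. Their
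products with the elements of $G$ form a basis of $U(\D,\lambda)$.
\item In $R$ and in $U(\D,\lambda)$ one has
$x_iz_\alpha=\chi_\alpha^{N_\alpha}(g_i)z_\alpha x_i$. The ordered monomials
in the $z_\alpha$ span a subalgebra $K$, and $K\#kG$ is a Hopf subalgebra of
$U(\D,\lambda)$, graded by the root lattice.
\item The Nichols algebra of $V$ is $B(V)=R/K^+R$.
\end{enumerate}
\end{Theorem}

Together with the Cartan condition this gives, for homogeneous $a,a'\in K$,
\begin{equation}\label{comm}
\chi_a(g_i)\chi_i(g_a)=1,\qquad\chi_a(g_a)=1,\qquad aa'=\chi_{a'}(g_a)a'a.
\end{equation}
In particular, $a$ and $g_a$ are central if $\chi_a=\ep$.

\subsection{Deforming the datum}\label{deform}

\begin{Definition}
The linking $\lambda$ is generic if there are nonzero integers $d_i$ such that
$d_ia_{ij}=d_ja_{ji}$ for all $i,j$, and $d_i=-d_j$ whenever $i$ and $j$ are
linked.
\end{Definition}

This holds for $\lambda=0$ and for the linkings of the small quantum groups.
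It holds whenever the graph with one vertex for each component and one edge
for each linked pair is a forest. It also holds for every simply laced
diagram: choose a representative of each pair $\{q,q^{-1}\}$, and put $d_i=1$
or $-1$ according to whether or not $q_{ii}$ is that representative.

\textsl{From now on $\lambda$ is generic.} Put $(\alpha_i,\alpha_j)=d_ia_{ij}$.
This form is invariant under the Weyl group, so $(\alpha,\alpha)\ne0$ for all
roots. Let $W\subset\mathbb Q\Phi$ be spanned by the $\alpha_i+\alpha_j$ with
$i,j$ linked.

\begin{Lemma}\label{isotropic}
The subspace $W$ is isotropic, and each vertex is linked to at most one other
vertex.
\end{Lemma}

\begin{proof}
Let $i,j$ and $r,s$ be linked pairs. Then
$(\alpha_i+\alpha_j,\alpha_r+\alpha_s)=d_in$ with
$n=(a_{ir}+a_{is})-(a_{jr}+a_{js})$, and
$$q_{ii}^n=\chi_r\chi_s(g_ig_j)\,\chi_i\chi_j(g_rg_s)=1.$$
Both brackets in $n$ lie in $\{2,0,-1,-2,-3\}$. So if $n\ne0$, then
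$|n|=N_i\in\{3,5\}$. If $N_i=3$, then $i$ and $j$ are isolated and $n$ is
even, which is absurd. If $|n|=5$, we may assume that $i=r$ and $a_{js}=-3$.
Then $q_{jj}^3=q_{ss}=q_{ii}^{-1}=q_{jj}$, which is impossible. Hence $n=0$.
For $i=r$ this says that $a_{js}=2$, so $j=s$.
\end{proof}

Rescaling the $x_i$ therefore reduces the generic linkings for $\D$ to finitely
many, and nothing is lost by fixing $\lambda$.

Choose a finitely generated free abelian group $\Gamma$, a surjection
$\Gamma\to G$, and lifts $\tg_i$ of the $g_i$ that form part of a basis.
Choose homomorphisms $\tau_\gamma\colon\Gamma\to\mathbb Q$, linear in
$\gamma\in\mathbb Q\Phi$, such that, with $\tau_j=\tau_{\alpha_j}$,
\begin{equation}\label{tau}
\tau_j(\tg_i)+\tau_i(\tg_j)=(\alpha_i,\alpha_j),\qquad
\tau_\gamma=0\iff\gamma\in W.
\end{equation}
This is possible if the rank of $\Gamma$ is large. Indeed, since $W$ is
isotropic, the form $(\ ,\ )$ is the sum of a bilinear form vanishing on
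$\mathbb Q\Phi\times W$ and its transpose. That form defines the
$\tau_\gamma(\tg_i)$, and the remaining basis elements are used to separate
the points of $\mathbb Q\Phi/W$.

Let $U$ be defined like $U(\D,\lambda)$, with $\Gamma,\tg_i$ in place of
$G,g_i$. Theorem \ref{AS} and \eqref{comm} hold for $U$, because they hold for
all finite quotients of $\Gamma$ lying over $G$. Let $R_h$ and $U_h$ be defined
over $k[[h]]$ in the same way, with the characters $\chi_je^{h\tau_j}$. By
\eqref{tau} the Cartan and linking conditions still hold, and
$q_{ii}e^{hd_i}$ is not a root of unity.

Lift the root vectors to homogeneous elements of $R_h$. Their ordered monomials
span each homogeneous part of $R_h$, by Nakayama's lemma. Hence their products
with $\Gamma$ span $U_h$. They are linearly independent over $k((h))$ by the
PBW theorem for generic data \cite[Theorem 4.3]{AS2}. So $R_h$ and $U_h$ are
free $k[[h]]$-modules with these bases, and they reduce to $R$ and $U$ modulo
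$h$.

\subsection{The quantum symmetrizer}
Let $\mathcal K$ be the kernel of $R_h\to B(V)$, and write $\underline\Delta$
for the braided comultiplication.

\begin{Lemma}\label{firstorder}
Let $y\in R_h$ be homogeneous and congruent to $z_\alpha$ modulo $h$. Then
$\underline\Delta y-y\ot1-1\ot y\notin\mathcal K\ot\mathcal K$.
\end{Lemma}

\begin{proof}
We may assume that the diagram is connected, with $N_i=N$. The quantum
symmetrizer $\mathcal S$ is a map of graded braided Hopf algebras from $R_h$
to the quantum shuffle algebra $\mathcal C_h$, and
$\mathcal K=\mathcal S^{-1}(h\mathcal C_h)$. Thus
$\mathcal K_2=\mathcal S^{-1}(h^2\mathcal C_h)$ contains $\mathcal K^2$.

Twisting the braiding to a symmetric one does not change the elementary
divisors of $\mathcal S$, and they are then those of Lusztig's bilinear form.
For this form Lusztig's PBW basis is orthogonal. The monomial with exponents
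$(n_\beta)$ has square length $\prod_\beta(n_\beta)_{q_\beta}!$ up to a unit,
where $q_\beta=\chi_\beta(g_\beta)e^{h(\beta,\beta)/2}$
\cite[1.4.4 and 38.2.3]{Lu}. So the elementary divisors are the $h^e$ with
$e=\sum_\beta\lfloor n_\beta/N\rfloor$. In each degree, the dimension of the
image of $\mathcal K_2$ in $R$ is therefore the number of monomials with
$e\ge2$. This is also the dimension of its subspace $(K^+)^2R$. Hence the image
equals $(K^+)^2R$, and $y\notin\mathcal K_2$.

If the assertion were false, the reduced coproduct of $\mathcal Sy$ would be
divisible by $h^2$. That coproduct is deconcatenation, so $\mathcal Sy$ itself
would be divisible by $h^2$. This is a contradiction.
\end{proof}

\subsection{Poisson groups}
Let $\bP$ be a connected affine algebraic group with a Poisson bracket on
$k[\bP]$ for which $\Delta$ is a Poisson map, and let $\fp$ be its Lie algebra.
Then $\fp^*$ is a Lie algebra under $[dz,dz']=d\{z,z'\}$, the differentials
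being taken at $1$. The double $\fd=\fp\oplus\fp^*$ has a unique Lie algebra
structure which extends these two and leaves the canonical symmetric form
invariant. Let $\Pi(p)\in\Lambda^2\fp$ be the right translate to $1$ of the
Poisson bivector at $p$. The adjoint action of $\fp$ on $\fd$ integrates to the
action
\begin{equation}\label{Ad}
\Ad_p(x+\xi)=\Ad_px+\Pi(p)(\Ad_p^*\xi,-)+\Ad_p^*\xi
\qquad(x\in\fp,\ \xi\in\fp^*)
\end{equation}
of $\bP$; see \cite{Dr}.

\section{Liftings as finite subgroups of a Poisson group}\label{s2}

\subsection{The family of liftings}
The weight of an element of $U$ is the character by which $\Gamma$ acts on it
by conjugation. Let $\Gamma_0\subset\Gamma$ and $G_0\subset G$ be the common
kernels of the $\chi_i$. Put $C=K\#k\Gamma$ and $C_0=K\cdot k\Gamma_0$. A
monomial of $C$ is an ordered monomial in the $z_\beta$ followed by an element
of $\Gamma$. Let $\tilde Z$ be the part of $C_0$ of trivial weight. It is
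central in $U$.

Let $\bar U$ be the quotient of $U$ by the $z_\beta$ with $\beta\notin\Phi_M$.
Every monomial of nontrivial weight vanishes in $\bar U$. Since weights
multiply in each term of a coproduct, $\bar U$ is a Hopf algebra. For
$z\in\tilde Z$, the element $\Delta z$ is a combination of tensors of two
monomials of opposite weights. By \eqref{comm}, either both factors lie in
$\tilde Z$ or both vanish in $\bar U$. Hence the common image
$$Z=k\Gamma_0\ot k[z_\alpha\mid\alpha\in\Phi_M^+]$$
of $\tilde Z$ and $C_0$ is a central Hopf subalgebra of $\bar U$. By Theorem
\ref{AS}, $\bar U$ is a free $Z$-module. A basis consists of the products of
the PBW monomials with exponents $n_\beta<N_\beta$ and representatives of
$\Gamma/\Gamma_0$.

The group $\bP=\Alg(Z,k)$ is connected and solvable. It is the semidirect
product of the torus $\bT_0=\Hom(\Gamma_0,k^\times)$ and the unipotent group
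$\Alg_G(K,k)$ of $G$-invariant algebra maps. The torus contains the finite
group $F=\Hom(G_0,k^\times)$. For $p\in\bP$ let $I_p\subset Z$ be the ideal of
the finite subgroup $F_p=p^{-1}Fp$, and put
$$H_p=\bar U/I_p\bar U,\qquad\pi_p\colon\bar U\to H_p.$$
For $z\in Z$, the element $\pi_p(z)\in kG_0=k[F]$ is the function
$f\mapsto z(p^{-1}fp)$.

We have $I_p=\Theta(p)(I_1)$, where $\Theta(p)=p*\id*p^{-1}$. This is the
description of liftings by conjugate ideals in \cite[Section 2]{GM}. Thus the
$H_p$ are precisely the Hopf algebras $u(\D,\lambda,\mu)$ with the given $\D$
and $\lambda$. The PBW basis identifies all $H_p$ with one vector space $Q$.
The maps $\pi_p\colon\bar U\to Q$ and the structure constants are then regular
functions of $p$.

We also use the projection $\rho\colon\bar U\to\mathfrak u=\bar U/Z^+\bar U$.
Since $\bar U$ is free over $Z$, \cite[3.4.3]{Mo} gives
\begin{equation}\label{coinv}
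Z=\{a\in\bar U\mid(1\ot\rho)\Delta a=a\ot1\}.
\end{equation}
Filter $H_p$ and $\mathfrak u$ by the degree in the $x_i$. Comparing dimensions
shows that $\gr H_p=B(V)\#kG$ and $\gr\mathfrak u=B(V)\#k[\Gamma/\Gamma_0]$.
So in both Hopf algebras every $a$ with $\Delta a=a\ot1+g\ot a$ is a
combination of $1-g$ and of those $x_i$ for which $\tg_i$ maps to $g$.

\subsection{The Poisson bracket}
Let $c\mapsto\hat c$ be the linear map $C\to U_h$ that sends a monomial to the
same word in $U_h$. Define $\nu(c,c')\in U$ and $\zeta(c)\in U\ot U$ by
$$\hat c\,\hat c'\equiv\widehat{cc'}+h\nu(c,c'),\qquad
\Delta\hat c\equiv\hat c_1\ot\hat c_2+h\zeta(c)\pmod{h^2}.$$
Since $\Delta$ is multiplicative and coassociative on $U_h$, we have
\begin{equation}\label{mult}
\begin{split}
\zeta(cc')+\Delta\nu(c,c')={}&\zeta(c)\Delta(c')+\Delta(c)\zeta(c')\\
&+\nu(c_1,c'_1)\ot c_2c'_2+c_1c'_1\ot\nu(c_2,c'_2),
\end{split}
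\end{equation}
\begin{equation}\label{coass}
\zeta(c_1)\ot c_2+(\Delta\ot1)\zeta(c)=c_1\ot\zeta(c_2)+(1\ot\Delta)\zeta(c).
\end{equation}

\begin{Lemma}\label{closed}
Let $a,a'\in K$ be homogeneous, and put
$b(a,a')=\nu(a,a')-\chi_{a'}(\tg_a)\nu(a',a)$. Then the image of $b(a,a')$ in
$\bar U$ lies in $Z$. The same holds for $\nu(c,c')$ whenever $c,c'\in C_0$.
\end{Lemma}

\begin{proof}
Put $q=\chi_{a'}(\tg_a)$ and $b=b(a,a')$. Since
$hb\equiv\hat a\hat a'-q\hat a'\hat a$, the weight of $b$ is $\chi_{aa'}$. We
work in $\bar U$, and subtract $q$ times \eqref{mult} for $(a',a)$ from
\eqref{mult} for $(a,a')$. Each of $\Delta a$ and $\Delta a'$ is either zero,
or it is central and $q=1$. So all terms containing $\zeta$ cancel.

Write $a_1\ot a_2=a^{(1)}\tg_{a_2}\ot a_2$ with $a^{(1)},a_2\in K$
homogeneous, and likewise for $a'$. In the last sum of \eqref{mult} only terms
where $a^{(1)}$ and $a'^{(1)}$ have trivial weight survive. In these terms
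$a_1$ and $a'_1$ commute, and $q=\chi_{a'_2}(\tg_{a_2})$. As $\rho$ equals the
counit on $K$, we obtain
$$(1\ot\rho)\Delta b=b\ot1+a_1a'_1\ot\rho\,b(a_2,a'_2).$$
Applying $\rho\ot1$ gives $\Delta\rho b=\rho b\ot1+\tg_{aa'}\ot\rho b$.

If $\chi_{aa'}=\ep$, then $\tg_{aa'}\in\Gamma_0$, so $\rho b$ is primitive and
vanishes. Otherwise $\rho b$ is a combination of those $x_i$ with
$\chi_i=\chi_{aa'}$ and $\tg_i\in\tg_{aa'}\Gamma_0$. For such an $i$,
\eqref{comm} would give $q_{ii}=1$. Hence $\rho\,b(a,a')=0$ for all $a,a'$. The
displayed formula and \eqref{coinv} now show that $b\in Z$.

Finally, let $c,c'\in C_0$ be monomials. Reordering the word $\hat c\hat c'$
expresses $\nu(c,c')$ as a sum of products of elements of $C_0$ and elements
$b(z_\beta,z_\gamma)$.
\end{proof}

For $z\in\tilde Z$, let $D_z$ be the derivation of $U$ obtained by reducing
$h^{-1}[\hat z,-]$ modulo $h$.

\begin{Proposition}\label{poisson}
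The derivation $D_z$ descends to $\bar U$, where it preserves $Z$ and depends
only on the image of $z$ in $Z$. On $\bar U$ one has $D_{zz'}=zD_{z'}+z'D_z$
and
\begin{equation}\label{star}
\Delta D_z(a)=D_{z_1}(a_1)\ot z_2a_2+z_1a_1\ot D_{z_2}(a_2)+[\zeta(z),\Delta a],
\end{equation}
where $z_1\ot z_2$ is the coproduct in $Z$. The bracket $\{z,z'\}=D_z(z')$
makes $\bP$ a Poisson group.
\end{Proposition}

\begin{proof}
Let $z=ag$ be a monomial. For $g'\in\Gamma$, the element $D_z(g')$ is a
multiple of $zg'$. The element $D_z(z_\beta)$ is the sum of $b(a,z_\beta)g$ and
a multiple of $zz_\beta$, so its image lies in $Z$. If $\beta\notin\Phi_M$,
this image is central of nontrivial weight, hence zero. So $D_z$ descends and
preserves $Z$. The Leibniz rule in $z$ holds because $\nu(z,z')$ is central in
$\bar U$.

For any scalar $\phi\ne0$ there is the identity
\begin{equation}\label{qcomm}
[\hat c\hat c',a]=\hat c\,(\hat c'a-\phi^{-1}a\hat c')
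+\phi^{-1}(\hat ca-\phi a\hat c)\,\hat c'.
\end{equation}
So if $c$ and $c'$ commute with $a$ up to mutually inverse scalars, then
$h^{-1}[\hat c\hat c',a]$ reduces into the ideal generated by $c$ and $c'$. The
kernel of $\tilde Z\to Z$ is spanned by products $cc'$ of two monomials of
$C_0$ of opposite nontrivial weights. Taking for $a$ a generator and using
Lemma \ref{closed}, we find that $D_{cc'}=0$ on $\bar U$.

Both sides of \eqref{star} are derivations along $\Delta$ in the variable $a$,
so let $a$ be a generator. Modulo $h^2$,
$$h\Delta D_z(a)\equiv[\hat z_1\ot\hat z_2+h\zeta(z),\Delta a].$$
The terms with $z_1,z_2\in\tilde Z$, together with $\zeta(z)$, give the right
side of \eqref{star}. By \eqref{comm}, each of the other terms $z_1\ot z_2$
commutes with $g\ot g$, $x_i\ot1$ and $\tg_i\ot x_i$. By \eqref{qcomm}, applied
to $\hat z_1\ot1$ and $1\ot\hat z_2$, these terms contribute nothing in
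$\bar U\ot\bar U$.

Skew symmetry and the Jacobi identity come from the commutator in $U_h$. For
$a\in Z$, formula \eqref{star} says that $\Delta$ is a Poisson map.
\end{proof}

\subsection{The double}
Let $\ft_0$ be the Lie algebra of $\bT_0$. Identify $\ft_0^*$ with the span in
$\fp^*$ of the $dg$, $g\in\Gamma_0$.

\begin{Proposition}\label{double}
The double $\fd$ is reductive, with Cartan subalgebra
$\fd_0=\ft_0\oplus\ft_0^*$, Borel subalgebra $\fp+\ft_0^*$ and root system
$\Phi_M$. The roots of the fixed subalgebra $\fd^F$ are those in $\Phi_L$. The
adjoint group $\bM$ of $\fd$ has a connected closed subgroup $\bS$ with Lie
algebra $\ad\fp^*$, and
\begin{equation}\label{dimX}
\dim\bM/\bS=|\Phi_M^+|+\dim(W\cap\mathbb Q\Phi_M).
\end{equation}
If $\lambda=0$, then $\bS$ is the opposite Borel subgroup.
\end{Proposition}

\begin{proof}
Let $e_\alpha$, $\alpha\in\Phi_M^+$, be the basis of the Lie algebra of
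$\Alg_G(K,k)$ dual to the $dz_\alpha$. The torus $\bT_0$ acts on $e_\alpha$ by
the character $\tg_\alpha^{N_\alpha}$. For $g,g'\in\Gamma_0$ we have
$\{g,g'\}=0$ and $\{g,z_\alpha\}=N_\alpha\tau_\alpha(g)gz_\alpha$, and $dg$
vanishes on $[\fp,\fp]$. It follows that $\fd_0$ is abelian and acts on
$e_\alpha$ with the weight
$$\bar\alpha(x+dg)=N_\alpha\bigl(\langle\tg_\alpha,x\rangle-\tau_\alpha(g)\bigr)
\qquad(x\in\ft_0).$$
On $\fd/\fp\cong\fp^*$ it acts with the opposite weights. Since the $\tg_i$ are
independent, $\alpha\mapsto\bar\alpha$ extends to an injective linear map. So
$\fd$ is the sum of $\fd_0$ and of one dimensional weight spaces indexed by
$\Phi_M$.

By \eqref{tau}, the square length of $\bar\alpha$ for the invariant form is
$-N_\alpha^2(\alpha,\alpha)\ne0$. Hence the weight spaces for $\pm\bar\alpha$
generate a copy of $\mathfrak{sl}_2$. The radical of $\fd$ therefore lies in
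$\fd_0$. Being an ideal, it is annihilated by all $\bar\alpha$, so it is the
center $\mathfrak z$. This proves the first assertion. The second holds because
$\tg_\alpha^{N_\alpha}$ is trivial on $F$ exactly when $g_\alpha^{N_\alpha}=1$.

Since $\tau_\alpha\ne0$, we have $\fp^*=\ft_0^*+[\fp^*,\fp^*]$. The Lie algebra
$\ad\ft_0^*$ is algebraic because $\tau$ is rational. Derived algebras are
algebraic, and so are Lie algebras generated by algebraic ones \cite[\S7]{Bo}.
This gives $\bS$. The codimension of $\fp^*+\mathfrak z$ in $\fd$ is
$|\Phi_M^+|$ plus the dimension of the space of combinations of roots that
vanish on $\ft_0^*$. By \eqref{tau} this is \eqref{dimX}.

If $\lambda=0$, the whole construction is graded by the root lattice. So the
$dz_\alpha$ are the negative root vectors. Moreover $W=0$, whence
$\ad\ft_0^*=\ad\fd_0$.
\end{proof}

Let $\bT$, $\bB$ and $\bL$ be the connected subgroups of $\bM$ that correspond
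to $\fd_0$, $\fp+\ft_0^*$ and $\fd^F$. Since $\fd=\fp\oplus\fp^*$, the map
$$\omega\colon\bP\to X=\bM/\bS,\qquad\omega(p)=\Ad_p\bS,$$
is smooth. Its image is the open $\bB$-orbit in $X$.

\begin{Definition}
A leaf is a connected component of the preimage under $\omega$ of an
$\bL$-orbit in $X$.
\end{Definition}

Leaves are smooth and locally closed. Since $\Ad_p^{-1}\fd^F=\fd^{F_p}$
contains $\mathfrak z$, the tangent space at $p$ to the leaf through $p$ is
\begin{equation}\label{leaf}
\mathcal L_p=\{px\mid x\in\fp,\ x-\xi\in\fd^{F_p}\text{ for some }\xi\in\fp^*\}.
\end{equation}

\subsection{Infinitesimal twists}
Fix $p\in\bP$ and abbreviate $H=H_p$, $\pi=\pi_p$, $I=I_p$. By a
\textsl{twisted derivation} we mean a pair $(D,\zeta)$, where
$D\colon\bar U\to H$ is a derivation along $\pi$, $\zeta\in H\ot H$ satisfies
$d\zeta=0$, and
$$\Delta D(a)=(D\ot\pi+\pi\ot D)\Delta a+[\zeta,\Delta\pi a].$$
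In other words, $\pi+tD$ is a bialgebra map over $k[t]/(t^2)$ into the twist of
$H$ by $1-t\zeta$.

For a tangent vector $v$ at $p$, let $\dot\pi_v\colon\bar U\to Q$ be the
derivative of $\pi_p$ along $v$. We call $v$ a \textsl{twist direction} if
there is a twisted derivation $(D,\zeta)$ with $D=\dot\pi_v$ on $I$. The two
maps then agree on $I\bar U$, so that
\begin{equation}\label{phi}
\dot\pi_v=D+\phi\pi
\end{equation}
for a linear map $\phi\colon Q\to Q$. Then $1-t\phi$ is an isomorphism from
$H_{p+tv}$ to the twist of $H$ by $1-t\zeta$. Conversely, such an isomorphism
defines a twisted derivation by \eqref{phi}.

Call $w\in I$ \textsl{admissible}, with covector $\xi\in\fp^*$, if for every
$e\in F_p$ both the left and the right translate of $dw(e)$ to $1$ equal $\xi$.
Every $F_p$-invariant $\xi$ occurs, since $F_p$ is finite. Admissibility means
that
\begin{equation}\label{adm}
w_1\ot\pi w_2-w\ot1\in I^2\ot kG_0,\qquad
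\pi w_1\ot w_2-1\ot w\in kG_0\ot I^2.
\end{equation}

\begin{Lemma}\label{construct}
Let $w$ be admissible with covector $\xi$. Then there is a $G$-invariant
element $\zeta_w\in H\ot H$ such that $(\pi D_w,\zeta_w)$ is a twisted
derivation. For $x\in\fp$, one has $\pi D_w=\dot\pi_{px}$ on $I$ if and only if
$x-\xi\in\fd^{F_p}$.
\end{Lemma}

\begin{proof}
Lift $w$ to $\tilde Z$ by means of the monomial basis, and put
$\zeta'=(\pi\ot\pi)\zeta(w)$. We have $\pi D_z=0$ for $z\in I^2$. So by
\eqref{star} and \eqref{adm}, the pair $(\pi D_w,\zeta')$ has all the required
properties except perhaps $d\zeta'=0$.

We claim that $(\pi\ot\pi)\zeta$ maps the preimage of $I^2$ in $\tilde Z$ into
$kG_0\ot kG_0$. This preimage is spanned by products $cc'$, where
$c,c'\in C_0$ have opposite weights and vanish in $H$. The first two terms on
the right of \eqref{mult} then vanish in $H\ot H$. Expand the two sums in
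monomials. A term $\nu(c_1,c'_1)\ot c_2c'_2$ survives in $\bar U\ot\bar U$ only
if $c_2$ and $c'_2$ have trivial weight, and then $c_1,c'_1\in C_0$. A term
$c_1c'_1\ot\nu(c_2,c'_2)$ survives only if $c_1$ and $c'_1$ have trivial
weight. Then $c_2c'_2$ has trivial weight, so $c_1c'_1\in C_0$. By Lemma
\ref{closed}, both sums and $\Delta\nu(c,c')$ lie in $Z\ot Z$. This proves the
claim.

Now \eqref{coass} and \eqref{adm} show that $d\zeta'\in(kG_0)^{\ot3}$. So
$d\zeta'$ is a $3$-cocycle of the finite group $F$ with values in $k$.
Averaging over $F$ gives $\eta\in kG_0\ot kG_0$ with $d\eta=d\zeta'$. As $\eta$
is central, $\zeta_w=\zeta'-\eta$ will do. It is invariant because $\zeta(w)$
has trivial weight.

For $z\in I$ and $e\in F_p$, the values of $\dot\pi_{px}(z)$ and $\pi D_w(z)$
at $e$ are $dz(ex-xe)$ and $\{w,z\}(e)$. The differential of $z\in I$ at $e$ is
arbitrary. So the two maps agree on $I$ if and only if
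$\Ad_ex-x=\Pi(e)(\xi,-)$ for all $e\in F_p$. By \eqref{Ad} this says that $F_p$
fixes $x-\xi$.
\end{proof}

For $\alpha\in\Phi_L^+$, the element $z_\alpha$ is admissible for the subgroup
$F$, because $\tg_\alpha^{N_\alpha}-1\in I_1$. Hence
$w_\alpha=\Theta(p)z_\alpha$ is admissible for $F_p$.

\begin{Proposition}\label{span}
The classes of the $\zeta_{w_\alpha}$, $\alpha\in\Phi_L^+$, form a basis of
$\Ext^2_{H^*}(k,k)^G$.
\end{Proposition}

\begin{proof}
The cobar complex of $H$ is filtered. Its associated graded complex is that of
$\gr H=B(V)\#kG$. So the dimension in question is at most that of the part of
$\Ext^2_{B(V)^*}(k,k)$ lying in the degrees $\gamma$ with $g_\gamma=1$ and
$\chi_\gamma=\ep$. The algebra $B(V)^*$ is a Nichols algebra of the same Cartan
type. By Theorem \ref{AS} it is presented by one relation in each degree
$N_\alpha\alpha$, and by relations in the degrees
$\gamma=(1-a_{ij})\alpha_i+\alpha_j$.

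Suppose that a degree of the second kind has $g_\gamma=1$ and
$\chi_\gamma=\ep$. Then
$q_{ii}^{2-a_{ij}}=\chi_i(g_\gamma)\chi_\gamma(g_i)=1$, which under our
assumptions forces $a_{ij}=-3$. But then
$\chi_j(g_\gamma)\chi_\gamma(g_j)=q_{jj}^{-2}\ne1$, a contradiction. So the
dimension is at most $|\Phi_L^+|$.

It remains to prove independence. Up to a nonzero scalar, $w_\alpha$ is
$z_\alpha$ plus terms of lower filtration degree. So, up to that scalar, the
top component of $\zeta_{w_\alpha}$ is the image
$\zeta^0_\alpha\in\gr H\ot\gr H$ of $\zeta(z_\alpha)$, which has degree
$N_\alpha\alpha$. Suppose that a nontrivial combination of the
$\zeta_{w_\alpha}$ equals $du$. Since $d$ is injective on $\gr H$, the
filtration degree of $u$ is at most that of $du$. Taking top components and
separating degrees, we find that some $\zeta^0_\alpha$ is a coboundary.

Apply the coalgebra map $\id\ot\ep\colon\gr H\to B(V)$. The image of
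$\zeta_\alpha^0$ is then the image of $u'\ot1+1\ot u'-\underline\Delta u'$ for
some $u'\in R_h$ of degree $N_\alpha\alpha$. By the definition of
$\zeta(z_\alpha)$, the element $y=\hat z_\alpha+hu'$ satisfies
$\underline\Delta y-y\ot1-1\ot y\in\mathcal K\ot\mathcal K$. This contradicts
Lemma \ref{firstorder}.
\end{proof}

\begin{Lemma}\label{bider}
If $(D,0)$ is a twisted derivation, then $D=\pi D_w$ for an admissible $w$ with
covector in $\ft_0^*$. Conversely, every element of $\ft_0^*$ is the covector
of an admissible $w$ with $\zeta_w=0$.
\end{Lemma}

\begin{proof}
Let $g$ lie in the kernel of $\Gamma\to G$, a subgroup of finite index. Then
$w=g-1$ is admissible, with covector $dg$ and $\zeta_w=0$. This proves the
second assertion. Moreover, $\pi D_w$ vanishes on $\Gamma$ and sends $x_j$ to
$\tau_j(g)x_j$. By \eqref{tau}, the vectors $(\tau_j(g))_j$ span the space of
all $(c_j)$ such that $c_i+c_j=0$ for linked $i,j$.

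Now let $(D,0)$ be given. For $g\in\Gamma$, the element $D(g)g^{-1}$ is
primitive, so $D(g)=0$. Hence $D(x_i)$ is $(g_i,1)$-primitive of weight
$\chi_i$. The pairs $(g_i,\chi_i)$ are distinct, since an equality for $i\ne j$
would give $q_{ii}^{2-a_{ij}}=q_{jj}^{2-a_{ji}}=1$, which our assumptions
exclude. So $D(x_i)=c_ix_i$. The linking relations give $c_i+c_j=0$ for linked
$i,j$. Thus $D$ is a combination of the derivations above.
\end{proof}

\begin{Theorem}\label{directions}
The twist directions at $p$ are exactly the vectors in $\mathcal L_p$.
\end{Theorem}

\begin{proof}
If $x-\xi\in\fd^{F_p}$, then $\xi$ is $F_p$-invariant by \eqref{Ad}. So $px$ is
a twist direction by Lemma \ref{construct}.

Conversely, let $(D,\zeta)$ be a twisted derivation with $D=\dot\pi_{px}$ on
$I$. Both $I$ and $D(I)$ are central, so we may average over $G$ and assume
that $\zeta$ is invariant. By Proposition \ref{span}, $\zeta=\zeta_w+du$ with
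$w$ admissible and $u\in H$. Then $(D-\pi D_w+[u,\pi(-)],\,0)$ is a twisted
derivation, so its first component is $\pi D_{w'}$ for an admissible $w'$, by
Lemma \ref{bider}. On $I$ this gives $\dot\pi_{px}=\pi D_{w+w'}$. By Lemma
\ref{construct}, $px\in\mathcal L_p$.
\end{proof}

\section{Main Results}\label{s3}

We now pass from twist directions to twists. The twist class of $p\in\bP$ is
the set of all $p'\in\bP$ such that $H_{p'}$ is twist equivalent to $H_p$.

\begin{Theorem}\label{main}
Let $\D$ be a datum of finite Cartan type as in Section \ref{s1}, and let
$\lambda$ be a generic linking. Let $H_p$, $p\in\bP$, be the family of the Hopf
algebras $u(\D,\lambda,\mu)$. Then:
\begin{enumerate}
\item If $p$ and $p'$ lie in the same leaf, then $H_p$ and $H_{p'}$ are twist
equivalent.
\item Every twist class is a finite union of leaves.
\end{enumerate}
Thus the quasi-isomorphism classes of the Hopf algebras $u(\D,\lambda,\mu)^*$
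are in finite-to-finite correspondence with the $\bL$-orbits that meet the open
$\bB$-orbit of $\bM/\bS$.
\end{Theorem}

\begin{proof}
For $p_0\in\bP$, let $\mathcal X$ be the variety of triples $(p,J,\gamma)$,
where $J$ is a twist for $H_{p_0}$ and $\gamma\colon H_p\to H_{p_0}^J$ is an
isomorphism. The twist class of $p_0$ is the image of $\mathcal X$ in $\bP$, so
it is constructible.

(1) For $y\in\fd^F$ write $\Ad_p^{-1}y=x(p)-\xi(p)$, and put $v_y(p)=px(p)$. By
\eqref{leaf} these regular vector fields span $\mathcal L_p$ at every point.
Choose $w$ admissible for $F$ with covector $\xi(1)$. Then $\Theta(p)w$ is
admissible for $F_p$ with covector $\xi(p)$. So the construction in Lemma
\ref{construct} provides data $D,\zeta,\phi$ for $v_y(p)$, as in \eqref{phi},
which depend regularly on $p$.

Let $O$ be a leaf, and let $p(t)$ be a $k[[t]]$-point of $O$ with $p(0)=p_0$.
Its velocity is a $k[[t]]$-linear combination of the $v_y$. Write
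$\pi,m,\Delta_t$ for the projection and the structure maps of $H_{p(t)}$ on
$Q[[t]]$. Then $\dot\pi=D+\phi\pi$ for a twisted derivation $(D,\zeta)$ over
$k[[t]]$. Solve $\dot\gamma=-\gamma\phi$ with $\gamma(0)=1$, and transport all
the structure along $\gamma$. This reduces us to the case $\phi=0$.
Differentiating the equations which say that $\pi$ is a bialgebra map, we get
$$\dot m=0,\qquad\dot\Delta_t=-[\zeta,\Delta_t].$$

Solve $\dot J=-\zeta J$ with $J(0)=1$. Then $J^{-1}\Delta_tJ$ is constant, so
$\Delta_t=J\Delta_0J^{-1}$. The elements
$$A=(J\ot1)(\Delta_0\ot1)(J),\qquad A'=(1\ot J)(1\ot\Delta_0)(J)$$
equal $1$ at $t=0$ and satisfy
$$\dot A=-\bigl(\zeta\ot1+(\Delta_t\ot1)\zeta\bigr)A,\qquad
\dot A'=-\bigl(1\ot\zeta+(1\ot\Delta_t)\zeta\bigr)A'.$$
Since $d\zeta=0$, these are the same equation. So $A=A'$, and $J$ is a twist.

We have shown that every formal arc in $O$ through $p_0$ lifts to $\mathcal X$.
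Hence the twist class of $p_0$ contains a dense subset of every irreducible
curve in $O$ through $p_0$. Being constructible, it contains a neighbourhood of
$p_0$ in $O$. So all twist classes meet $O$ in open sets. As $O$ is connected,
it lies in a single class.

(2) Let $E$ be a nonempty constructible union of leaves inside the twist class
of $p_0$. By (1), the class itself is such a set. We show by noetherian
induction on the closure $\overline E$ that $E$ consists of finitely many
leaves.

Choose a nonempty smooth irreducible $Y\subset E$ that is open in
$\overline E$. The preimage of $Y$ in $\mathcal X$ maps onto $Y$. By generic
smoothness there is a point $(p,J,\gamma)$ over $Y$ such that every $v\in T_pY$
lifts to a point $(p+tv,J_t,\gamma_t)$ of $\mathcal X$ over $k[t]/(t^2)$. Then
$\gamma^{-1}\gamma_t$ is congruent to $1$ modulo $t$. It is an isomorphism from
$H_{p+tv}$ to the twist of $H_p$ by $(\gamma\ot\gamma)^{-1}(J_tJ^{-1})$, and
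this twist is also congruent to $1$. So $v$ is a twist direction, and
$T_pY\subset\mathcal L_p$ by Theorem \ref{directions}.

Let $O\subset E$ be the leaf through $p$. Then $O\cap Y$ is open in $O$, and
$\dim O\ge\dim Y$. So $O$ contains a nonempty open subset of $\overline E$. The
closure of $E\setminus O$ is therefore strictly smaller than $\overline E$, and
induction applies.

The last assertion follows because the preimage of an $\bL$-orbit has finitely
many components.
\end{proof}

\begin{Corollary}\label{kaplansky}
Let $\ell$ be an odd prime and $r>1$ an integer. There are infinitely many
quasi-isomorphism classes of Hopf algebras of dimension $\ell^3r$. In
particular, the weakened form of Kaplansky's tenth conjecture is false in odd
dimension, for instance in dimension $81$.
\end{Corollary}

\begin{proof}
Let $G=\langle g\rangle$ have order $\ell r$, and let $q\in k^\times$ have
order $\ell$. Take the datum of type $A_1\times A_1$ with $g_1=g_2=g$,
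$\chi_1(g)=q$ and $\chi_2=\chi_1^{-1}$, and put $\lambda_{12}=1$. The $H_p$
have dimension $\ell^3r$. Here $\Phi_M=\Phi$ and $\Phi_L=\emptyset$. So
$\dim\bL=2$, while $\dim X=3$ by \eqref{dimX}. Infinitely many $\bL$-orbits
therefore meet every nonempty open subset of $X$.
\end{proof}

\section{About the number of classes}\label{s4}

\subsection{Diagrams without linking}
A subgroup of $\bM$ is spherical if it has an open orbit on the flag variety.
It then has only finitely many orbits there \cite{Br,Vi}. In general, the least
codimension of an $\bL$-orbit on the flag variety is called the complexity of
$\bM/\bL$.

\begin{Theorem}\label{spherical}
Let $\lambda=0$, so that $X$ is the flag variety of $\bM$. If $\omega(p)$ and
$\omega(p')$ lie in the same $\bL$-orbit, then $H_p$ and $H_{p'}$ are twist
equivalent. The Hopf algebras $u(\D,0,\mu)^*$ fall into finitely many
quasi-isomorphism classes if and only if $\bL$ is spherical in $\bM$. The
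number of parameters, that is, the least codimension of a twist class in $\bP$,
equals the complexity of $\bM/\bL$.
\end{Theorem}

\begin{proof}
By Proposition \ref{double}, $\omega$ is a trivial $\bT_0$-bundle over the big
cell. An orbit that meets the big cell does so in an irreducible set, so its
preimage is a single leaf of the same codimension. If only finitely many orbits
meet the big cell, then one of them is open. Conversely, an open orbit implies
that there are finitely many orbits. Now apply Theorem \ref{main}.
\end{proof}

Suppose that $\Phi_M$ is irreducible. By Kr\"amer's list \cite{Kr}, the number
of classes is then finite exactly in the following cases: $\bL=\bM$; $\bL$ is a
symmetric subgroup; or, up to isogeny, $(\bM,\bL)$ is one of
$$(SO_{2n+1},GL_n),\qquad(Sp_{2n},GL_1\times Sp_{2n-2}),\qquad(G_2,SL_3).$$

\subsection{Comparison with isomorphism classes}

\begin{Proposition}\label{iso}
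Let $\lambda$ be generic.
\begin{enumerate}
\item For every $p_0$, the image in $X$ of $\{p\mid H_p\cong H_{p_0}\}$ is
constructible of dimension at most $\dim(\bB\cap\bL)$.
\item If $\Phi_L$ is empty, then each twist class contains only finitely many
isomorphism classes.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Repeat the generic smoothness argument in the proof of Theorem \ref{main}
with $J=1$. At a general point $p$ of any component of the set in question,
each tangent vector $px$ comes from a twisted derivation $(D,0)$. By Lemmas
\ref{bider} and \ref{construct}, $x-\xi\in\fd^{F_p}$ for some $\xi\in\ft_0^*$.
Since $\fp+\ft_0^*$ is stable under $\bP$, the image of $px$ is tangent to the
orbit of $\bB\cap\bL$ through $\omega(p)$.

(2) Here $\fd^F=\fd_0$, so the covectors $\xi(p)$ in the proof of Theorem
\ref{main} lie in $\ft_0^*$. By Lemma \ref{bider} we may take $\zeta=0$, and
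then $J=1$. So the Hopf algebras along a leaf are isomorphic.
\end{proof}

\subsection{What is left of the conjecture}
All the $H_p$ are cocycle deformations of $B(V)\#kG$, so their Drinfeld doubles
have equivalent module categories. Our families therefore do not contradict the
weaker statement that in each dimension there are finitely many Hopf algebras
up to categorical Morita equivalence. We do not prove that statement here.

\section{Examples}\label{s5}

In the first example twisting makes only finitely many identifications. In the
second it collapses a continuous family. In the third, finiteness depends on
the order of a single group element.

\begin{Example}\label{plane}{\rm
The Hopf algebras in Corollary \ref{kaplansky} are generated by a group-like
element $g$ of order $\ell r$ and $(g,1)$-primitive elements $x_1,x_2$, with
$$gx_1=qx_1g,\quad gx_2=q^{-1}x_2g,\quad x_i^\ell=\mu_i(1-g^\ell),\quad
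x_1x_2-q^{-1}x_2x_1=1-g^2.$$
Such families are the original counterexamples to Kaplansky's conjecture
\cite{AS1,BDG,Ge}. The fact that their members are quasi-isomorphic is what
led Masuoka to the weakened version \cite{Ma}. By Proposition \ref{iso}, the
dual of each member is quasi-isomorphic to the duals of only finitely many
others, up to isomorphism.}
\end{Example}

\begin{Example}\label{A3}{\rm
Let $q$ have odd order $N>3$, and let $r>1$. Take the Cartan matrix of type
$A_3$ and the group $G=\mathbb Z/N\times\mathbb Z/Nr\times\mathbb Z/N$, with
generators $g_1,g_2,g_3$. Put $\chi_j(g_i)=q^{a_{ij}}$. Then $\bM=PGL_4$ and
$\Phi_L=\{\pm\alpha_1,\pm\alpha_3\}$, so $\bL$ is the image of
$GL_2\times GL_2$.

This is a symmetric subgroup, so it has an open orbit on the six dimensional
flag variety. All liftings over that orbit are twist equivalent, by Theorem
\ref{spherical}. But $\dim(\bB\cap\bL)=5$, so by Proposition \ref{iso} they
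fall into infinitely many isomorphism classes. In view of
\cite[Theorem 3.3]{GM}, we obtain infinitely many non-isomorphic pointed Hopf
algebras of dimension $N^9r$, any two of which have monoidally equivalent
module categories and monoidally equivalent comodule categories.}
\end{Example}

\begin{Example}\label{G2}{\rm
Let $q$ have order $N>1$ prime to $6$. Take the Cartan matrix of type $G_2$,
with $\alpha_1$ short and $(d_1,d_2)=(1,3)$. Let
$G=\mathbb Z/Nr\times\mathbb Z/N$, with generators $g_1,g_2$, and put
$\chi_j(g_i)=q^{d_ia_{ij}}$. Then $\bM=G_2$, and $\Phi_L$ consists of the roots
$a\alpha_1+b\alpha_2$ with $r\mid a$.

For $r=1,2,3$ the group $\bL$ is $G_2$, $SO_4$ and $SL_3$ respectively, and
each of these is spherical. For $r\ge4$ it has dimension $4$, while the flag
variety has dimension $6$. So the duals of the liftings, of dimension $N^8r$,
form finitely many quasi-isomorphism classes if and only if $r\le3$. For
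$r\ge4$ the classes depend on at least two parameters.}
\end{Example}

\end{document}
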